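\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\GfT}{\mathtt{GfT}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\OPM}{\texttt{OPM}}
\newcommand{\BSM}{\texttt{BSM}}
\newcommand{\DPM}{\texttt{DPM}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newenvironment{mech}[1]
 {\par\medskip\noindent\rule{\linewidth}{0.8pt}\par\nobreak\noindent\textbf{#1}\par\nobreak}
 {\par\noindent\rule{\linewidth}{0.8pt}\par\medskip}

\title{\textbf{Optimal Online Truthful Mechanisms for Multi-sided Markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Gonen (2016) introduced an online market in which advertisers, and mediators who represent strategic users, arrive in random order. They gave a truthful, budget balanced and continuously individually rational mechanism that obtains a $1-O(\sqrt[6]{\alpha})$ fraction of the optimal gain from trade, where $\alpha$ bounds the size of any one player relative to the size of the optimal trade.

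We show that the best competitive ratio attainable with these properties is $1-\Theta(\alpha)$. Our mechanism loses an $O(\alpha)$ fraction of the gain from trade, and a loss of this order is unavoidable even for an online algorithm that ignores incentives. The mechanism returns part of the advertisers' charges when the market closes. We also determine the cost of forbidding such refunds: the best ratio is then $1-\Theta(\sqrt{\alpha})$, and it is attained by a simple strongly budget balanced mechanism that does not need to know $\alpha$.

\medskip
\noindent\textbf{Keywords:} Online mechanisms, multi-sided markets, gain from trade, random arrival order
\end{abstract}

\section{Introduction}\label{sec:intro}

An exchange has to collect private information from both buyers and sellers, and it has to pay the sellers out of what it charges the buyers. By the theorem of Myerson and Satterthwaite~\cite{MS83}, it cannot do so truthfully and with voluntary participation unless it gives up some of the gain from trade. In a large market the necessary sacrifice may be small. When all traders are present at once and each trades one unit, the trade reduction mechanism of McAfee~\cite{M92} gives up only the least valuable trade. It is natural to ask whether the loss can be kept to the share of a few traders also when traders have many units and arrive over time.

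We study this question in the advertising market of Feldman and Gonen~\cite{FG16a,FG16b}. The buyers are advertisers, each with a private value and a private capacity. The sellers are users with private costs, who reach the market through mediators. Advertisers and mediators arrive in a uniformly random order. Assignments are irrevocable, and each must involve the player who has just arrived. A mechanism should be budget balanced and truthful for all three kinds of players. It should also be \emph{continuously individually rational}: the utility of a truthful player should never decrease during the execution.

Suppose that no advertiser or mediator is larger than an $\alpha$ fraction of the optimal trade. Given $\alpha$, the Observe and Price Mechanism (\OPM) of~\cite{FG16b} has all the above properties and is $(1-9.5\sqrt[6]{\alpha}-10e^{-2/\sqrt[3]{\alpha}})$-competitive. We know of no better ratio for this model.

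\subsection{Our Results}

Our main result replaces $\sqrt[6]{\alpha}$ by $\alpha$. We call the mechanism the ``Batch and Settle Mechanism'' (\BSM). Like {\OPM}, it is given $\alpha$, and its economic properties hold for every arrival order and every outcome of its coins. These properties are defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:BSM}
{\BSM} is budget balanced, three-sided continuously individually rational, three-sided incentive compatible and $(1-C\alpha)$-competitive, where $C$ is an absolute constant.
\end{theorem}

The constant given by our proof is very large, and we make no attempt to reduce it.

{\OPM} may raise the payment of a user after she is assigned. {\BSM} does the same, and it may also lower the charge of an advertiser after she receives a user. Continuous individual rationality permits this, but an exchange might not. Call a mechanism \emph{refund-free} if the total charge of every advertiser never decreases. {\OPM} is refund-free, and so is our second mechanism, the ``Doubling Price Mechanism'' (\DPM).

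\begin{theorem}\label{thm:DPM}
{\DPM} is refund-free, strongly budget balanced, three-sided continuously individually rational, three-sided incentive compatible and $(1-107\sqrt{\alpha})$-competitive. It does not need to know $\alpha$.
\end{theorem}

This guarantee exceeds that of {\OPM} whenever the latter is positive. Both theorems are optimal up to the constant factor in the loss.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for every $\alpha\in(0,1]$, even if $\alpha$ is known.
\begin{enumerate}
\item[(a)] No online algorithm is better than $(1-\alpha/12)$-competitive.
\item[(b)] No refund-free mechanism that is incentive compatible and continuously individually rational for the advertisers is better than $(1-c\sqrt{\alpha})$-competitive.
\end{enumerate}
\end{theorem}

The proofs of Theorems~\ref{thm:BSM} and~\ref{thm:DPM} never use the fact that an advertiser values all her users equally. They apply unchanged to advertisers with decreasing marginal values.

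\subsection{Additional Related Work}

An offline mechanism can draw a random order itself, so our results apply offline too. For the offline market, Feldman and Gonen~\cite{FG16a} obtain the ratio $1-O(\sqrt[3]{\alpha})$. They obtain $1-O(\alpha)$, deterministically, when the capacities of the advertisers are public and a bound on the size of a player is known. The MUDA mechanism of Segal-Halevi, Hassidim and Aumann~\cite{SHA18} is an offline double auction for traders with decreasing marginal values. Its ratio is $1-O(m\sqrt{\ln\tau/\tau})$ when the optimal trade has size $\tau$ and every trader has at most $m$ units. In these terms {\DPM} gives $1-O(\sqrt{m/\tau})$, and {\BSM} gives $1-O(m/\tau)$ if $m/\tau$ is known up to a constant factor. MUDA needs no such knowledge.

Online double auctions have been studied in other models by Blum, Sandholm and Zinkevich~\cite{BSZ06}, Bredin, Parkes and Duong~\cite{BPD07} and Gonen and Egri~\cite{GE17}. Koutsoupias and Lazos~\cite{KL18} consider an intermediary who holds inventory and meets single-unit traders in random order. Their traders cannot wait, and neither can the candidates in the $k$-choice secretary problem, whose optimal ratio is $1-\Theta(1/\sqrt{k})$ by Kleinberg~\cite{K05}. Waiting is what allows Theorem~\ref{thm:BSM} to pass this square-root barrier. Theorem~\ref{thm:lower}(b) is proved by showing that, without refunds, incentives force many decisions to be made early anyway. The related distinction between prompt and delayed payments is studied for one-sided auctions in~\cite{CDF08,FFLMR22}.

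Several of our ingredients come from these works. Conservative cutoffs computed from a sample, first-come first-served queues, and the formula for the payment of a user all appear in~\cite{FG16b}. Keeping a margin between the two sides in order to balance the budget goes back to~\cite{M92}, and pricing each unit at its threshold goes back to Vickrey~\cite{V61}. {\DPM} combines the doubling scheme of~\cite{K05} with trade at the clearing price of a sample, as in~\cite{SHA18}. The main new ingredient is the \emph{round} of Section~\ref{sec:mechanism}. It lets a player who has already traded part of his list return to the market at a better price without harming anyone's incentives.

\section{Model and Definitions}\label{sec:model}

We use the model of~\cite{FG16b}. There are sets $A$ of advertisers, $M$ of mediators and $P$ of users. Every user $p$ belongs to one mediator and incurs a cost $c(p)\ge0$ if she is assigned. Advertiser $a$ has $u(a)$ \emph{slots}, each of value $v(a)\ge0$. We write $B$ for the set of all slots and $v(b)$ for the value of slot $b$. An assignment $S$ is a matching between users and slots, and its gain from trade is
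\[
\GfT(S)=\sum_{(p,b)\in S}[v(b)-c(p)].
\]
The utility of an advertiser is the value of her filled slots minus her charge. The utility of a mediator is his payment minus the costs of his assigned users. The utility of a user is the amount forwarded to her by her mediator, minus her cost if she is assigned.

Advertisers and mediators are called \emph{entities}. They arrive in a uniformly random order, and the mechanism knows their total number $n$. An arriving advertiser reports a capacity and a value. An arriving mediator reports a list of costs, after hearing the reports of his users. The mechanism may then make irrevocable assignments between the new entity and earlier ones. It may also update the charges, the payments, and the amounts it recommends that the mediators forward. Any report may be false, but a mediator cannot deliver a user he does not have; such a user has infinite cost. A mediator is truthful if he passes on his users' reports and follows the recommendations.

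A mechanism is \emph{three-sided incentive compatible} if truthfulness is a weakly dominant strategy for every advertiser, every mediator whose users are truthful, and every user whose mediator is truthful. It is \emph{three-sided continuously individually rational} if the utility of each such player, when truthful, starts at $0$ and never decreases. It is \emph{budget balanced} if the total charge is at least the total payment, and \emph{strongly} so if the two are equal. We require these properties for all coins, all arrival orders and all reports of the other players.

\subsection{Comparison of Costs and Values}

Users and slots are called \emph{units}, and they form the two \emph{sides} of the market. The \emph{bid} of a unit is its reported cost or value. The units of an entity are numbered from best to worst, that is, by increasing cost or decreasing value. As in~\cite{FG16b}, ties between entities are broken by an order that is fixed independently of the reports and the arrivals. Ties within an entity are broken in agreement with the numbering. Thus all bids are distinct in comparisons. To \emph{line up} units of one side means to order them by the arrival of their entities, and by number within an entity.

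The \emph{mirror image} of a definition or an argument is obtained by exchanging the two sides and reversing the order of the bids.

\subsection{Canonical Assignment}

The \emph{canonical assignment} of a set of entities lists their users by increasing cost and their slots by decreasing value. It matches the user and the slot at location $i$ whenever the value exceeds the cost. Let $\tau$ be the size of the canonical assignment of the whole market, and call its units \emph{optimal}. An optimal unit at location $i$ has \emph{depth} $\tau-i$. A \emph{prefix} is the set of units of one side at locations $1,\dots,i$, for some $i\le\tau$.

Let $z_1<z_2<\cdots$ be the bids of both sides, let $z_0=-\infty$, and define the \emph{excess demand}
\[
Z(z)=|\{b: v(b)>z\}|-|\{p: c(p)\le z\}|.
\]
Then $Z(z_i)=|B|-i$, so $Z$ vanishes at the \emph{clearing bid} $z^*=z_{|B|}$. Hence the optimal units are the users with $c(p)\le z^*$ and the slots with $v(b)>z^*$. The \emph{weight} of a unit is the distance between its bid and $z^*$. Every assignment $S$ obeys
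\begin{equation}\label{eq:weights}
\GfT(S)=(\text{weight of its optimal units})-(\text{weight of its non-optimal units}).
\end{equation}
In particular, the maximum gain from trade $\OPT$ is the total weight of the optimal units.

An instance \emph{obeys} $\alpha$ if $\alpha\tau\ge1$ and every entity has at most $\alpha\tau$ units. Throughout, we write
\[
g=\alpha\tau .
\]
A mechanism is $\rho$-\emph{competitive} if its expected gain from trade under truthful reports is at least $\rho\cdot\OPT$ on every instance that obeys $\alpha$.

We use the standard device of arrival times (see, e.g.,~\cite{FNS11}). The mechanism draws $n$ independent uniform points of $[0,1]$ and gives the $i$-th smallest to the $i$-th arrival. The times of the entities are then independent and uniform.

\subsection{Threshold Rules}

Both our mechanisms are truthful for the same reason. Fix the coins, the arrival order, an entity $e$ and the reports of the other entities. We say that the assignment follows a \emph{threshold rule} if in every such situation there are sets $D_1\supseteq D_2\supseteq\cdots$ of non-negative reals with two properties.
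\begin{itemize}
\item Whatever $e$ reports, its $j$-th unit is eventually assigned if and only if its bid is in $D_j$.
\item The sets are bounded and downward closed if $e$ is a mediator, and upward closed if $e$ is an advertiser.
\end{itemize}
The \emph{price} $\pi_j$ of the $j$-th unit is $\sup D_j$ for a mediator and $\inf D_j$ for an advertiser, where $\sup\varnothing=-\infty$ and $\inf\varnothing=\infty$. The assigned units of $e$ are always its first $x$ units, for some $x$. The \emph{threshold payment} or charge of $e$ is $\pi_1+\dots+\pi_x$. If $e$ is a mediator who reported $c_1\le c_2\le\cdots$, then the threshold payment of each of his assigned users is $\min\{\pi_x,c_{x+1}\}$, and his other users get nothing. Lists of costs are padded with $\infty$.

\begin{lemma}\label{lem:threshold}
A mechanism that follows a threshold rule and ends with the threshold payments is three-sided incentive compatible. The payment of an assigned user lies between her bid and her price, and the price of an assigned slot is at most its bid.
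\end{lemma}
\begin{proof}
For $j\le x$ we have $c_j\le c_x\le\min\{\pi_x,c_{x+1}\}\le\pi_j$. The bound for slots holds by definition.

Consider a mediator with true costs $c_1\le c_2\le\cdots$. If $x$ of his users are assigned, his utility is at most $\sum_{j\le x}(\pi_j-c_j)$. A truthful report collects all the positive terms $\pi_j-c_j$ and no negative ones, so it is optimal. The same argument applies to an advertiser, whose slots beyond her true capacity have value $0$.

Now consider a user who reports $z$. Let $a_1\le a_2\le\cdots$ be the reports of the other users of her mediator, and let $\theta=\max_j\min\{\pi_j,a_j\}$. This number does not depend on $z$. If $z<\min\{\pi_j,a_j\}$, then she is among the first $j$ users and $z\in D_j$, so she is assigned. Conversely, suppose that she is one of $x$ assigned users. Then $a_x=c_{x+1}$. For $j<x$ we have $a_j\le c_x\le\min\{\pi_x,c_{x+1}\}$, and for $j>x$ we have $\pi_j\le\pi_{x+1}\le\min\{\pi_x,c_{x+1}\}$. So her payment is exactly $\theta$, and $z\le\theta$. She therefore faces the fixed price $\theta$, and truthfulness is dominant.
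\end{proof}

\section{Our Mechanism}\label{sec:mechanism}

In this section we describe {\BSM} and prove Theorem~\ref{thm:BSM}. We start with an informal overview.

A short observation period identifies \emph{core} units, which are almost surely optimal. These trade on arrival or shortly afterwards. The remaining time is cut into stages of geometrically decreasing length, and the entities of a stage form a \emph{batch}. The non-core units of a batch wait. As the clearing bid becomes better known, they are released in \emph{rounds}, in which they are matched to core units of new arrivals. The rule that releases the users of a batch is computed without the reports of the mediators of that batch.

There is one difficulty. For a threshold rule, the moment at which a user is released must not depend on how many cheaper users of her mediator were sold before. So a round may have to decline some slots and then accept later ones. An advertiser who arrives at this transition could gain by overstating her capacity. We prevent this by serving her declined slots from a small \emph{reserve}.

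Finally, a loss of $O(\alpha)$ does not allow us to discard the reserves or the observed entities. What is left of a reserve is sold after its round, and the observed entities trade with later \emph{helpers} at prices that they cannot influence.

\paragraph{Stages and windows.}
Let $K$ be a sufficiently large absolute constant. We assume that $\alpha\le\alpha_0$, where $\alpha_0$ is sufficiently small given $K$. For larger $\alpha$ the mechanism makes no assignments, and the theorem holds with $C\ge1/\alpha_0$. Define
\[
\lambda=\alpha^{0.7},\qquad \ell_t=0.1(1-\lambda)\,0.9^{t-1},\qquad k_t=\ell_t/\alpha,\qquad J_t=\lceil k_t^{1/20}\rceil,
\]
and let $T$ be the largest $t$ with $k_t\ge K$. The \emph{observation window} is $[0,\lambda]$. It is followed by stages $1,\dots,T$, where stage $t$ has length $\ell_t$. The time left after stage $t$ is $9\ell_t$. Entities that arrive after stage $T$ do not trade. Stage $t$ is divided into the following windows, in this order.
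\begin{enumerate}
\item If $t=2$, the \emph{helper window}, of length $4\lambda$.
\item For each $1\le s\le\min\{t-3,J_t\}$, the windows of two successive \emph{later rounds} of batch $s$. Each of these rounds has a \emph{reserve window} of length $\alpha J_t$, then an \emph{offer window} of length $\alpha k_t^{3/4}$, and then a \emph{drain window} of length $2\alpha J_t$.
\item If $t\ge2$, the reserve window of the \emph{first round} of batch $t-1$, of length $\alpha J_t$.
\item The \emph{main window}, which takes all the time not allotted to other windows.
\item If $t\ge3$, the drain window of the first round of batch $t-2$, of length $2\alpha J_t$.
\end{enumerate}
The first round of batch $s$ takes place in the main windows of stages $s+1$ and $s+2$, as far as these stages exist. The windows of stage $t$ other than the main one have total length $O(\alpha k_t^{0.8})$. So the main window has length at least $0.9\ell_t$.

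\paragraph{Cutoffs.}
For a time interval $I$, let $\tau_I$ be the size of the canonical assignment of the entities that arrive in $I$. The $(I,\eta)$-\emph{cutoffs} are the cost and the value at location $\lceil(1-\eta)\tau_I\rceil$ of this assignment. They are $-\infty$ and $\infty$ if $\tau_I=0$. The first cutoff is always below the second. A user \emph{passes} the cutoffs if her cost is below the first, and a slot passes them if its value is above the second.

\begin{mech}{Mechanism 1: Batch and Settle Mechanism (\BSM)}
\noindent Steps 2 and 4 are stated for an arriving advertiser. Their mirror images apply to a mediator.
\begin{enumerate}
\item Make no assignments in the observation window $I$. Let $(\hat c,\hat v)$ be the $(I,\alpha^{0.1})$-cutoffs, and call the units that pass them \emph{core}. Set
\[
\gamma=1+\lfloor2\alpha\tau_I/\lambda\rfloor,\qquad \mu_t=\gamma\lceil k_t^{2/3}\rceil .
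\]
\item After stage 1, let $(c',v')$ be the $(\text{stage }1,\alpha^{0.4})$-cutoffs, and call the units that pass them \emph{eligible}. Line up the eligible users of the observed mediators. An advertiser who arrives in the helper window while some of these users are unassigned is a \emph{helper}. Her eligible slots take the next users of the line, as long as there are any. Observed entities and helpers take part in no other assignments.
\item Steps 1 and 2 use complete reports. For every other purpose, keep only the first $\gamma$ units of each entity. \emph{Batch} $t$ consists of the entities of stage $t$ that are not helpers and do not arrive in a reserve window. They are its \emph{members}.
\item When an advertiser of batch $t$ arrives, handle her core slots in order as follows.
\begin{enumerate}
\item In an offer window, present them to the round of this window (Procedure 2). In the main window, present them to the first round of batch $t-2$, and then present those still unassigned to the first round of batch $t-1$; skip batches that do not exist. In a drain window, assign them the next users of the reserve of its round, as long as there are any.
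\item Append the core slots that are still unassigned to the slot queue of stage $t$. The $i$-th slot to join this queue is matched to the $i$-th user to join the user queue of stage $t$, as soon as both have joined.
\end{enumerate}
\item Whenever $p$ is assigned to $b$, charge the bid of $b$, pay the bid of $p$, and recommend forwarding this payment to $p$. After the last arrival, adjust all totals to the threshold payments.
\end{enumerate}
\end{mech}

\paragraph{Ceilings.}
It remains to define a round. We describe its user side, which assigns users of batch $s$ to arriving slots. Its slot side is the mirror image and runs separately in the same windows.

Let $Z_t$ be the excess demand of all entities that have arrived by the end of stage $t$, whether or not they have traded. Let $n_s(z)$ be the number of users of batch $s$ with cost at most $z$. Define
\[
Z_t^s(z,i)=\begin{cases}Z_t(z)&\text{if }t<s,\\ Z_t(z)+n_s(z)-i&\text{if }t\ge s.\end{cases}
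\]
This is what $Z_t(z)$ would be if batch $s$ had exactly $i$ users of cost at most $z$. For $r\ge s$, a pair $(z,i)$ is $r$-\emph{safe} if
\begin{equation}\label{eq:safe}
z<\hat v,\qquad Z_r^s(z,i)\ge2\mu_r,\qquad\text{and}\qquad Z_t^s(z,i)\ge-\mu_t\quad\text{for all }1\le t\le r.
\end{equation}
The \emph{ceiling} $H_{s,r}(z)$ is the largest $i\ge1$ for which $(z,i)$ is $r$-safe, or $0$ if there is none. Decreasing $z$ or $i$ preserves safety, so $H_{s,r}$ is non-increasing. It is computed without the reports of the mediators of batch $s$.

\paragraph{Rounds.}
Let $c_1<c_2<\cdots$ be the costs of all the users of batch $s$, assigned or not. We call $i$ the \emph{position} of the user with cost $c_i$. The batch maintains a non-increasing integer-valued function $F$, its \emph{front}, which is initially $0$. A round has the following parameters.
\begin{itemize}
\item In the first round, $H=H_{s,s}$, $d=\infty$ and $G=0$. The number of users left unassigned in the queue of stage $s$ is denoted by $U$. We write $O_s$ for the total number of slots presented to this round.
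\item In a later round that takes place in stage $t$, $H=\min\{H_{s,t-1},O_s\}$, $d=3\mu_{t-3}$, $G=d\lfloor F/d\rfloor$ and $U=0$.
\end{itemize}
A non-core user at position $i$ is \emph{due} if
\[
F(c_i)<i\le\min\{G(c_i)+d,\;H(c_i)\},
\]
and her \emph{ticket} is then $i-G(c_i)$.

\begin{observation}\label{obs:tickets}
If $y\ge1$ users are due, then their tickets are $x+1,\dots,x+y$ for some $x\ge U$.
\end{observation}
\begin{proof}
Since $F$, $G$ and $H$ are non-increasing, the due users occupy consecutive positions. In the first round the tickets equal the positions, and $x$ is the number of core users, which is at least $U$. In a later round, two due positions $i<i'$ obey
\[
G(c_{i'})\le G(c_i)\le F(c_i)<i<i'\le G(c_{i'})+d.
\]
Both $G(c_i)$ and $G(c_{i'})$ are multiples of $d$, so they are equal. Hence the tickets are consecutive. They are positive because $G\le F$.
\end{proof}

\begin{mech}{Procedure 2: The user side of a round}
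\begin{enumerate}
\item Line up the core users who arrive in the reserve window of the round. They form its \emph{reserve}. The reserve is \emph{full} if it initially has at least $\gamma$ users.
\item The slots presented to the round are called \emph{offers} and are numbered $1,2,\dots$. Suppose that an advertiser presents offers $o+1,\dots,o+h$. Handle each such offer $j$ in turn.
\begin{enumerate}
\item If $j\le U$, assign it the next user left in the queue of stage $s$.
\item If $y\ge1$, $o>x-\gamma$ and $U<j\le x$, the offer is a \emph{request}. Assign it the next user of the reserve, if there is one.
\item If the reserve is full and $j$ is a ticket, assign it the user who holds this ticket.
\end{enumerate}
\item When the round ends, let $o$ be the total number of offers. If the reserve is full, replace $F$ by
\[
\max\bigl\{F,\;\min\{G+\min\{o,d\},\,H\}\bigr\}.
\]
\end{enumerate}
\end{mech}

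Every assignment of {\BSM} involves the entity that has just arrived, as the model requires. The next observation follows from the update rule by induction on the rounds.

\begin{observation}\label{obs:front}
After every round of batch $s$, the front is non-increasing and $F\le O_s$. A non-core user at position $i$ has been assigned if and only if $i\le F(c_i)$. Moreover, if $1\le i\le F(z)$, then $(z,i)$ is $r$-safe for some $r$.
\end{observation}

The following observation is the purpose of the reserve.

\begin{observation}\label{obs:prefix}
If an advertiser presents $h\le\gamma$ slots to a round, then exactly the first $\min\{h,q\}$ of them are assigned, where $q$ is determined before she arrives.
\end{observation}
\begin{proof}
Write $a^+=\max\{a,0\}$. If $y=0$ or $o\le x-\gamma$, then none of her offers is a request or a ticket, and $q=(U-o)^+$. Suppose that $y\ge1$ and $o>x-\gamma$. All requests of the round have numbers in $(x-\gamma,x]$, so a full reserve serves them all, and then $q=(x+y-o)^+$. If the reserve is not full and has $f$ users left, then $q=\min\{(x-o)^+,(U-o)^++f\}$.
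\end{proof}

\subsection{The Incentive Properties of {\BSM}}

In this subsection the reports and the arrival times are arbitrary.

\begin{lemma}\label{lem:BSM_threshold}
{\BSM} follows a threshold rule.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider a mediator $m$. Whether he is observed, a helper, in a reserve, a member or ignored is decided before he reports. In the first three cases we find a cutoff and a quota $R$, both independent of his report, such that his $j$-th user is assigned exactly when $j\le R$ and she passes the cutoff. This is a threshold rule.

If $m$ is observed, the cutoff is $c'$. The quota is the number of eligible slots in the helper window minus the number of eligible users of earlier observed mediators. These depend on complete reports of other entities only; in particular, they do not involve $\gamma$. If $m$ is a helper, the cutoff is $c'$, and the quota is the number of eligible observed slots that are unassigned when he arrives.

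If $m$ is in a reserve, the cutoff is $\hat c$. The quota is the number of requests of the round, plus the number of core slots in its drain window, minus the number of reserve users ahead of his, capped at $\gamma$. The requests are determined by $x$, $y$, $U$, $\gamma$ and the offers, whether or not the reserve is full. The first four are fixed before the reserve window begins. The offers depend only on the advertisers and on first rounds of earlier batches, which do not read the report of $m$.

Now let $m$ be a member of batch $s$. We claim that the following do not depend on his report.
\begin{itemize}
\item The number $q$ such that Step 4(a) assigns his first $q$ core users, or all of them if he has fewer. Such a number exists by the mirror image of Observation~\ref{obs:prefix}. In the main window the quotas of the two rounds add up, and in a drain window $q$ is the size of the remaining reserve.
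\item The number $E$ of users who joined the queue of stage $s$ before he arrived.
\item The number $W$ of slots that ever join the queue of stage $s$. Indeed, the user sides of the rounds and drains of stage $s$ depend only on events before this stage, on advertisers and on reserves.
\item The number $O_s$. It is the number of core slots in the main windows of stages $s+1$ and $s+2$, minus those taken in stage $s+1$ by the first round of batch $s-1$. That round also depends only on events before stage $s$, on advertisers and on reserves.
\item The final front $F$ of batch $s$. It is determined by $\gamma$, $O_s$, the ceilings $H_{s,r}$, the numbers of core slots in the offer windows, and which reserves are full.
\end{itemize}
The set of members of batch $s$ does not depend on his report either. If $s=1$, he may influence who becomes a helper. This affects none of the above quantities, because the helper window supplies no offers and $Z_t$ counts helpers and members alike.

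Let $N(z)$ be the number of users of the other mediators of batch $s$ with cost below $z$. Suppose that $j\le\gamma$ and that the $j$-th user of $m$ bids $z$. If she is core, so are his earlier users. The $i$-th user to join the queue is eventually assigned exactly when $i\le W+O_s$. Hence she is assigned if and only if
\begin{equation}\label{eq:core}
j\le q+(W+O_s-E)^+.
\end{equation}
If she is not core, then by Observation~\ref{obs:front} she is assigned if and only if
\begin{equation}\label{eq:noncore}
j+N(z)\le F(z).
\end{equation}
Neither condition involves his other bids. Each is preserved when $j$ or $z$ decreases. Furthermore, a non-core bid $z$ has $N(z)\ge E$, so \eqref{eq:noncore} implies $j+E\le O_s$, which implies~\eqref{eq:core}. The resulting sets $D_j$ are therefore nested and downward closed, and we set $D_j=\varnothing$ for $j>\gamma$. They are bounded by $\hat v$. If $\hat v=\infty$, then there are no core units, and the sets are empty.
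\end{proof}

\begin{corollary}
{\BSM} is three-sided incentive compatible and three-sided continuously individually rational.
\end{corollary}
\begin{proof}
Incentive compatibility follows from Lemmata~\ref{lem:threshold} and~\ref{lem:BSM_threshold}. The utility of a truthful player is $0$ until the final adjustment. By Lemma~\ref{lem:threshold}, this adjustment only raises payments and lowers charges.
\end{proof}

The last condition in~\eqref{eq:safe} ensures that a price granted to one side is never undercut on the other, however the market develops.

\begin{lemma}\label{lem:budget}
{\BSM} is budget balanced at all times, and every pair it assigns has a non-negative gain from trade according to the bids.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:threshold}, it suffices to show that in every assigned pair the price $\pi$ of the user is at most the price $\pi'$ of the slot. For a pair assigned in Step 2 these prices are $c'$ and $v'$.

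Consider any other pair, and suppose that $\pi>\pi'$. Choose a real $z\in(\pi',\pi)$ that differs from all bids. Then $z$ lies in the set $D_j$ of the user, so $z<\hat v$. Symmetrically, $z>\hat c$. Thus $z$ is a non-core bid on both sides, both units belong to members, and \eqref{eq:noncore} holds for the user. By Observation~\ref{obs:front}, the pair $(z,j+N(z))$ is $r$-safe for some $r$. Both $j+N(z)$ and $n_s(z)$ lie between $N(z)$ and $N(z)+\gamma$. Therefore
\[
Z_r(z)\ge2\mu_r-\gamma\qquad\text{and}\qquad Z_t(z)\ge-\mu_t-\gamma\quad\text{for all }t\le r.
\]
The mirror argument gives an $r'$ such that
\[
Z_{r'}(z)\le-2\mu_{r'}+\gamma\qquad\text{and}\qquad Z_t(z)\le\mu_t+\gamma\quad\text{for all }t\le r'.
\]
At $t=\min\{r,r'\}$ these inequalities give $\mu_t\le2\gamma$, which contradicts $k_t\ge K$.
\end{proof}

\subsection{The Competitive Ratio of {\BSM}}

From now on the reports are truthful and the instance obeys $\alpha$. We first name the units that the mechanism is allowed to miss. An optimal unit of depth $\delta$ is \emph{neglected} if one of the following holds:
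\begin{itemize}
\item it arrives in a reserve window and $\delta<2\alpha^{0.1}\tau$;
\item it arrives in the observation window or the helper window and $\delta<2\alpha^{0.4}\tau$;
\item it arrives in some stage $s$ and $\delta<gs^{20}$.
\end{itemize}
A helper is \emph{cut} if one of its eligible units stays unassigned. Only the last helper of each side can be cut.

The next lemma contains all the probabilistic facts we need. Its proof is in Appendix~\ref{app:events}.

\begin{lemma}\label{lem:events}
There are events $\cE_0,\cE_1,\dots,\cE_T$ with the following properties.

The event $\cE_0$ has probability at least $1-\alpha^2$. It implies that $g\le\gamma\le4g$, that all core or eligible units are optimal, and that at most $2\lambda\tau$ optimal units of each side are observed. It also implies that optimal units of depth at least $2\alpha^{0.1}\tau$ are core, and those of depth at least $2\alpha^{0.4}\tau$ are eligible. For every entity $e$, the probability that $\cE_0$ holds and $e$ is a cut helper is $O(\alpha)$.

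For $t\ge1$, the event $\cE_t$ has probability at least $1-k_t^{-2}$, even conditioned on the arrival time of any one entity. It implies the following.
\begin{enumerate}
\item[(a)] Every window $I$ of stage $t$ contains, on each side, at most $1.001|I|\tau$ optimal units and at least $0.999|I|\tau$ optimal units of depth at least $2\alpha^{0.1}\tau$.
\item[(b)] For every prefix $Q$, the number of units of $Q$ that arrive after stage $t$ is within $gk_t^{2/3}/2$ of $9\ell_t|Q|$.
\item[(c)] The total number of neglected units is at most $0.01\ell_t\tau$.
\end{enumerate}
\end{lemma}

Given $\cE_0$, no report is shortened in Step 3, and $gk_t^{2/3}\le\mu_t\le8gk_t^{2/3}$. In particular, the error in (b) is at most $\mu_t/2$. Since $\ell_t\tau=gk_t$ and $K$ is large, each quantity of order $O(gk_t^{0.8})$ below is at most $0.001\ell_t\tau$.

\begin{lemma}\label{lem:ceiling}
Assume $\cE_0,\dots,\cE_r$. Consider a user of batch $s\le r$ with position $i$ and cost $z$. If she is not optimal, then $H_{s,r}(z)<i$. If she is optimal, then $H_{s,r}(z)\ge i-3\mu_r$. If in addition her depth is at least $30\mu_r$, then $H_{s,r}(z)\ge i$.
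\end{lemma}
\begin{proof}
Note that $Z^s_t(z,i)=Z_t(z)$ for all $t$. If she is not optimal, then only optimal slots have value above $z$, and all optimal users have cost below $z$. So (b) gives $Z_r(z)\le\mu_r$, and $(z,i)$ is not $r$-safe.

Suppose that she is optimal and has depth $\delta$. All optimal slots have value above $z$, and the users of cost at most $z$ form a prefix of size $\tau-\delta$. By (b), every $t\le r$ obeys
\[
Z_t(z)\ge(1-9\ell_t)\delta-\mu_t\ge0.1\delta-\mu_t.
\]
Also $z<\hat v$, since $\hat v$ is the value of an optimal slot (see the construction of $\cE_0$). Hence $(z,i-3\mu_r)$ is $r$-safe, and so is $(z,i)$ if $\delta\ge30\mu_r$.
\end{proof}

The following lemma shows that the mechanism keeps pace with the shrinking stages.

\begin{lemma}\label{lem:pace}
Assume $\cE_0,\dots,\cE_t$, where $t\ge1$. Then the following hold at the end of stage $t$.
\begin{enumerate}
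\item[(i)] All assigned units are optimal.
\item[(ii)] All core units of members and reserves that arrived before stage $t$ are assigned. If $t\ge2$, so are all eligible observed units.
\item[(iii)] On each side, at most $0.05\ell_t\tau$ optimal units have arrived and are unassigned.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $t$, and by symmetry we consider users. An assigned user is core, eligible, or was due in some round. In each case she is optimal, by $\cE_0$ or by Lemma~\ref{lem:ceiling}. This proves (i).

By (a), in stages $1,\dots,t$ every reserve is full, every drain window has enough core slots to empty its reserve, and the helper window has more than $2\lambda\tau$ eligible slots. Also, a later round in stage $t'\le t$ receives at least $0.999gk_{t'}^{3/4}\ge3\mu_{t'-3}=d$ offers.

Consider the first round of a batch $s<t$. The main window of stage $s+1$ contains at least $0.999\cdot0.9\ell_{s+1}\tau\ge0.8\ell_s\tau$ core slots. By (i) and by (iii) for stage $s-1$, the first round of batch $s-1$, if it exists, takes at most $0.05\ell_{s-1}\tau+\gamma\le0.06\ell_s\tau$ of them. The rest are presented to the round of batch $s$. By (iii) for stage $s$, they are enough to empty the queue of stage $s$. This proves (ii). If $s\le t-2$, then stage $s+2$ adds at least $0.7\ell_s\tau$ offers. So $O_s\ge1.4\ell_s\tau$, which exceeds the position of every optimal user of the batch.

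Next we prove the following claim.
\begin{quote}
An optimal non-core user of a batch $s\le t-2$ is assigned if she is not neglected and her depth is at least $30\mu_{t-2}$.
\end{quote}
Let $i$ and $z$ be her position and cost. We show that once the rounds that use the ceiling $H_{s,r}$ are complete,
\begin{equation}\label{eq:track}
F(z)\ge\min\{i,H_{s,r}(z)\}.
\end{equation}
The first round sets $F=\min\{O_s,H_{s,s}\}$, so \eqref{eq:track} holds for $r=s$. Consider the two later rounds in stage $r+1$, for which $d=3\mu_{r-2}$. The previous ceiling had index at least $r-2$. So by \eqref{eq:track} and Lemma~\ref{lem:ceiling}, the value $f$ of $F(z)$ before these rounds is at least $i-d$. Each of the two rounds either raises $F(z)$ to the next larger multiple of $d$ or leaves $F(z)\ge H(z)$. After both,
\[
F(z)\ge\min\{f+d,\,H_{s,r}(z),\,O_s\}\ge\min\{i,H_{s,r}(z)\},
\]
which proves \eqref{eq:track}.

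Let $r$ be the index of the last ceiling used by batch $s$ up to the end of stage $t$. By \eqref{eq:track}, Lemma~\ref{lem:ceiling} and Observation~\ref{obs:front}, the user is assigned if her depth is at least $30\mu_r$. This holds by assumption if $r\ge t-2$. Otherwise the batch has no later rounds in stage $r+3\le t$, which means that $J_{r+3}<s$. Then $30\mu_r\le gk_{r+3}<gs^{20}$, and her depth is at least $gs^{20}$ because she is not neglected. The claim follows.

Hence an optimal user who has arrived and is unassigned is either in the queue of stage $t$ or in one of the following groups.
\begin{itemize}
\item Neglected users. There are at most $0.01\ell_t\tau$ of them, by (c).
\item Non-core optimal users of stages $t-1$ and $t$. There are at most $0.005\ell_t\tau$ of them, by (a).
\item Optimal users of depth below $30\mu_{t-2}$ (if $t\ge3$), of the reserves of stage $t$, of a cut helper, and of observed mediators (if $t=1$). There are $O(gk_t^{2/3})$ of them.
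\end{itemize}
These groups total at most $0.02\ell_t\tau$ users, and the same bound holds for slots. On at least one side the queue of stage $t$ has no unassigned unit. So this side has at most $0.02\ell_t\tau$ optimal units that have arrived and are unassigned. By (i), the two sides have equally many assigned optimal units. By (b), their numbers of arrived optimal units differ by at most $\mu_t$. This proves (iii) for the other side too.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:BSM}.

\begin{corollary}
{\BSM} is $(1-O(\alpha))$-competitive.
\end{corollary}
\begin{proof}
Let $\cE=\cE_0\cap\cE_1\cap\cE_2$. This event fails with probability $O(\alpha^2)$, and the gain from trade is never negative by Lemma~\ref{lem:budget}. So it suffices to bound the expected loss on $\cE$. On this event, let $t^*\in\{2,\dots,T\}$ be the largest $t$ for which $\cE_0,\dots,\cE_t$ all hold. By~\eqref{eq:weights}, the loss is the total weight of the unassigned optimal units and the assigned non-optimal units.

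Let $p^\circ$ and $b^\circ$ be the optimal units at location $\lceil\tau/2\rceil$. Call the optimal units up to this location \emph{heavy}. On $\cE$ they are both core and eligible. We treat heavy units and the remaining units separately.

A non-heavy optimal unit has a bid between $c(p^\circ)$ and $v(b^\circ)$. So does an assigned non-optimal unit: such a user has a cost between $z^*$ and $\hat v<v(b^\circ)$, and slots are symmetric. Each of these units has weight at most $v(b^\circ)-c(p^\circ)\le2\,\OPT/\tau$. By (b), at most $19\ell_{t^*}\tau$ optimal units arrive after stage $t^*$. Every assignment after this stage uses a newly arrived core unit, which is one of them. Together with Lemma~\ref{lem:pace}, this shows that at most $(0.1+19+19)\ell_{t^*}\tau$ units contribute to the loss. So the non-heavy ones contribute at most $80\ell_{t^*}\OPT$. Since $k_t$ decreases geometrically to $k_T=\Theta(K)$,
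\[
\bE[\ell_{t^*}\mathbf 1_{\cE}]\le\ell_T+\sum_{t<T}\ell_t\,k_{t+1}^{-2}=O(\alpha)+O(\alpha)\sum_{t<T}k_t^{-1}=O(\alpha).
\]

Now fix a heavy unit and let $e$ be its entity. By Lemma~\ref{lem:pace}(ii), on $\cE$ the unit can stay unassigned in only three ways. First, $e$ may be a cut helper, which has probability $O(\alpha)$. Second, $e$ may arrive after stage $T-1$, which has probability $10\ell_T=O(\alpha)$. Third, $e$ may arrive in a stage $s<T$ while one of $\cE_1,\dots,\cE_{s+1}$ fails. By the conditional bound of Lemma~\ref{lem:events}, this has probability at most
\[
\sum_{s<T}\ell_s\sum_{t\le s+1}k_t^{-2}=O(\alpha)\sum_{s<T}k_s^{-1}=O(\alpha).
\]
The heavy units have total weight at most $\OPT$, so they too contribute $O(\alpha)\cdot\OPT$ in expectation.
\end{proof}

\section{A Mechanism without Refunds}\label{sec:DPM}

In this section we prove Theorem~\ref{thm:DPM}.

\begin{mech}{Mechanism 3: Doubling Price Mechanism (\DPM)}
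\noindent For every $q\in\{1/2,1/4,1/8,\dots\}$, the time interval $(q,2q]$ is a \emph{phase}. Run each phase as follows.
\begin{enumerate}
\item The \emph{sample} is the set of all entities that arrived by time $q$. Let $\rho$ be its clearing bid, which is $-\infty$ if it has no slots. Users with cost below $\rho$ and slots with value above $\rho$ are \emph{assignable}, provided that they are outside the sample.
\item On each side, line up the assignable units that arrive during the phase. Match the $i$-th user to the $i$-th slot as soon as both have arrived.
\item For each match, charge the advertiser $\rho$, pay the mediator $\rho$, and recommend forwarding to the user her bid. After the last entity arrives, raise the recommended amounts to the users' threshold payments.
\end{enumerate}
\end{mech}

Clearly {\DPM} is refund-free and strongly budget balanced, and each of its assignments involves the newly arrived entity.

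\subsection{The Incentive Properties of {\DPM}}

\begin{lemma}
{\DPM} is three-sided incentive compatible and three-sided continuously individually rational.
\end{lemma}
\begin{proof}
An entity trades only in its own phase, whose price it cannot affect. Let $R$ be the number of assignable units of the other side in this phase, minus the number of units ahead of it in its own line. Its $j$-th unit is assigned exactly when it is assignable and $j\le R$. This is a threshold rule in which every assigned unit has price $\rho$, so Lemma~\ref{lem:threshold} applies. Each match gives a truthful player a non-negative gain, and the final step only raises the payments of users.
\end{proof}

\subsection{The Competitive Ratio of {\DPM}}

\begin{lemma}\label{lem:phase}
Let $\beta=\sqrt{\alpha/q}$. The expected gain from trade in the phase $(q,2q]$ is at least $q(1-44\beta)\OPT$.
\end{lemma}
\begin{proof}
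We may assume that $\beta\le1$. Let $\tau'=(1-q)\tau$ and $r=q/(1-q)\le2q$. We first bound two errors caused by the sample.

Write $\rho=z_{|B|+\Delta}$, and let $Z'$ be the excess demand of the sample. Let $1\le k\le\tau$ be an integer. If $\Delta\ge k$ then $Z'(z_{|B|+k})\ge0$, and if $\Delta\le-k$ then $Z'(z_{|B|-k})\le0$. These two variables have means $-qk$ and $qk$. Each involves at most $2\tau+k\le3\tau$ units, so its variance is at most $3q(1-q)g\tau$. Let $\delta=\min\{1,|\Delta|/\tau'\}$. For $0<y\le1$, Chebyshev's inequality with $k=\lceil y\tau'\rceil$ gives
\[
\Pr[\delta\ge y]\le\frac{6\alpha}{q(1-q)y^2}\le\frac{12\beta^2}{y^2}.
\]
Integrating $\min\{1,12\beta^2/y^2\}$ yields $\bE[\delta]\le2\sqrt{12}\,\beta\le7\beta$.

Let $X_o$ and $Y_o$ be the numbers of optimal users and slots outside the sample, and let $\varepsilon=(|X_o-\tau'|+|Y_o-\tau'|)/\tau'$. Both numbers have mean $\tau'$ and variance at most $q(1-q)g\tau$. So $\bE[\varepsilon]\le2\sqrt{r\alpha}\le1.5\beta$.

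Now condition on the sample. Rescale time so that the other entities arrive independently and uniformly in $[0,1]$. The phase becomes $[0,r]$. We claim that every assignable unit is assigned in the phase with probability at least
\begin{equation}\label{eq:served}
r\,(1-2\delta-2\varepsilon-7\beta).
\end{equation}
We may assume that $\delta+\varepsilon\le1/2$. Let $X$ and $Y$ be the numbers of assignable users and slots. Outside the sample, the assignable units differ from the optimal ones in at most $|\Delta|$ units. Hence $|X-\tau'|+|Y-\tau'|\le(\delta+\varepsilon)\tau'$, and in particular $X\ge\tau'/2$ and $X+Y\le2.5\tau'$.

By symmetry consider a user, and suppose that her mediator arrives at time $s\le r$. Let $L$ be the number of assignable slots in the phase minus the number of assignable users of other mediators that arrive before $s$. She is assigned if $L\ge g$. We have $\bE[L]-g\ge h(s):=rY-sX-g$, and the variance of $L$ is at most $\sigma^2:=gr(X+Y)$. When $h(s)>0$, Cantelli's inequality bounds her failure probability by $\sigma^2/(\sigma^2+h(s)^2)$. The times $s\le r$ with $h(s)\le0$ have measure at most $(r|X-Y|+g)/X$. Averaging over $s\in[0,r]$ and using $rX\ge q\tau/2$, her failure probability is at most
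\[
\frac{|X-Y|}{X}+\frac{g}{rX}+\frac{\pi\sigma}{2rX}\le2(\delta+\varepsilon)+2\beta^2+\pi\sqrt{2.5}\,\beta\le2(\delta+\varepsilon)+7\beta .
\]
This proves~\eqref{eq:served}.

The gain from trade in the phase is the sum, over the assigned units, of the distance between the bid and $\rho$. Since $v-c\le(v-\rho)^++(\rho-c)^+$, the same sum over all assignable units is at least the gain of any assignment outside the sample. Let $V$ be the total weight of the optimal units outside the sample. Match the $\min\{X_o,Y_o\}$ of largest weight on each side. This assignment has gain at least $(1-\varepsilon)V$, because $\min\{X_o,Y_o\}\ge(1-\varepsilon)\max\{X_o,Y_o\}$. The gain in the phase is never negative. So, given the sample, its expectation is at least $rV(1-2\delta-3\varepsilon-7\beta)$.

Finally, $\bE[V]=(1-q)\OPT$ and $V\le\OPT$. The expected gain is therefore at least
\[
q(1-7\beta)\OPT-2q\,(14\beta+4.5\beta)\OPT=q(1-44\beta)\OPT.\qedhere
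\]
\end{proof}

The values of $q$ sum to $1$ and their square roots sum to $1+\sqrt2$. Since $44(1+\sqrt2)<107$, summing Lemma~\ref{lem:phase} over the phases completes the proof of Theorem~\ref{thm:DPM}.

\section{Impossibility Results}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. In all our instances every entity has one unit and every user has cost $0$. The entities are named at random, so their names carry no information.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $k=\lceil1/\alpha\rceil$. The first instance has $k$ mediators, $k$ advertisers of value $1$ and $k$ advertisers of value $0$. In the second instance, one value $0$ is replaced by a large value $w$. Both instances have $\tau=k$, so they obey $\alpha$.

Condition on the last arrival having value $0$ in the first instance, and value $w$ in the second. These events have probabilities $1/3$ and $1/(3k)$, and the earlier arrivals then have the same distribution in both instances. Let $\phi$ be the conditional probability that all users are assigned before the last arrival. The algorithm loses at least a fraction $(1-\phi)/(3k)$ of the optimum in the first instance, and at least a fraction $\frac{\phi}{3k}\cdot\frac{w-1}{w+k-1}$ in the second. Letting $w\to\infty$ shows that its worst-case loss is at least $1/(6k)\ge\alpha/12$.
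\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
By part (a) we may assume that $\alpha$ is small. Let $n=10\lceil1/\alpha\rceil$ and draw the $n$ arrivals independently. Each is a mediator with probability $1/2-n^{-1/2}$ and a \emph{high} advertiser, of value $3$, with the same probability. Otherwise it is a \emph{low} advertiser, whose value is $1$ or $2$ with probability $n^{-1/2}$ each. This is a random instance in a uniformly random order. Except with probability $e^{-\Omega(n)}$ it has $\tau\ge n/4$, and then it obeys $\alpha$. Since $\OPT\le3n$, it suffices to show that the expected loss is $\Omega(\sqrt n)$. We fix the coins of the mechanism and the names of the arrivals.

Call the first $0.9n$ arrivals \emph{early}. For $i\le0.9n$, let $\mathcal A_i$ be the event that arrival $i$, if it were a high advertiser, would be assigned by the end of the early arrivals. In that case let $\pi_i$ be her charge at this moment. Both $\mathcal A_i$ and $\pi_i$ depend only on the other early arrivals. Her charge cannot rise later, by continuous individual rationality. It cannot fall, since there are no refunds. So it is $\pi_i$ in every continuation.

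Call arrival $i$ \emph{decided} if $\mathcal A_i$ holds and the arrival is a low advertiser with value $v\ne\pi_i$. If $v>\pi_i$, she is eventually assigned in every continuation, since otherwise she would gain by reporting $3$. If $v<\pi_i$, she is assigned in no continuation. Indeed, she would pay at most $v$, and a high advertiser in her place would gain by reporting $v$. Thus the early arrivals determine the fate of every decided advertiser. The number $N$ of decided advertisers obeys $\bE[N]\ge n^{-1/2}\sum_i\Pr[\mathcal A_i]$.

At most $0.1n$ assignments are made after the early arrivals. So the expected gain from trade is at most
\[
\tfrac32\sum_i\Pr[\mathcal A_i]+0.3n+O(\sqrt n),
\]
whereas $\bE[\OPT]\ge1.5n-O(\sqrt n)$. If $\sum_i\Pr[\mathcal A_i]<2n/3$, then the expected loss is $\Omega(n)$. We may therefore assume that $\bE[N]\ge\frac23\sqrt n$.

Among the early arrivals, let $L$ be the number of low advertisers, and let $Y$ be the number of mediators minus the number of high advertisers. Then $\bE[L^2]\le5n$ and $\bE[Y^2]\le n$. So the event $\mathcal G=\{|Y|+L\le24\sqrt n\}$ fails with probability at most $12/24^2$. Since $N\le L$, the Cauchy--Schwarz inequality gives
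\[
\bE[N\mathbf 1_{\mathcal G}]\ge\tfrac23\sqrt n-\sqrt{60n}/24\ge\tfrac13\sqrt n.
\]

Fix early arrivals for which $\mathcal G$ holds, and define $L'$ and $Y'$ in the same way for the remaining arrivals. Each of $Y'$ and $Y'-L'$ is a sum of $0.1n$ independent bounded variables with mean $O(n^{-1/2})$ and variance $1-o(1)$. By the central limit theorem, each of the events $Y'\le-24\sqrt n$ and $Y'-L'\ge24\sqrt n$ has probability at least some absolute constant $c_0>0$. In the first event there are enough high advertisers for all the users, so every assigned low advertiser causes a loss of at least $1$. In the second there are enough users for all the advertisers, so every unassigned low advertiser causes a loss of at least $1$. Each decided advertiser therefore causes a loss in one of the two events. The expected loss is at least $c_0\bE[N\mathbf 1_{\mathcal G}]\ge c_0\sqrt n/3$.
\end{proof}

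\appendix
\section{Proof of Lemma~\ref{lem:events}}\label{app:events}

We use one concentration bound throughout.

\begin{lemma}\label{lem:concentration}
Let $X$ be a sum of independent variables with values in $[0,g]$. If $\bE[X]\le m$ and $2g\le x\le m$, then
\[
\Pr\bigl[|X-\bE[X]|\ge x\bigr]\le2e^{-x^2/(12mg)}.
\]
The bound remains valid when the probability is conditioned on the value of one summand.
\end{lemma}
\begin{proof}
One summand deviates from its mean by at most $g\le x/2$. The sum of the others has variance at most $mg$. By Bernstein's inequality, it deviates by $x/2$ or more with probability at most $2\exp\bigl(-\frac{x^2/4}{2mg+gx/3}\bigr)$.
\end{proof}

\paragraph{The event $\cE_0$.}
Let $(I,\eta)$ be either (observation window, $\alpha^{0.1}$) or (stage 1, $\alpha^{0.4}$). In both cases $\eta^2|I|\ge\alpha^{0.9}$. Put $m=|I|\tau$. Let $Q$ be either all the optimal units of one side, or those among them of depth at least $2\eta\tau$. We define $\cE_0$ as the event that, for all eight choices, the number of units of $Q$ that arrive in $I$ is within $\eta m/3$ of $|I||Q|$. By Lemma~\ref{lem:concentration}, it fails with probability at most $16\exp(-\alpha^{-0.1}/108)\le\alpha^2$.

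Assume $\cE_0$. As observed in~\cite{FG16a,FG16b}, $\tau_I$ lies between the number of optimal users in $I$ and the number of optimal slots in $I$. Indeed, a location at which both units are optimal is matched, and a location at which neither is optimal is not. So $|\tau_I-m|\le\eta m/3$. For the observation window this gives $g\le\gamma\le4g$, as $g\ge1$. The bound $2\lambda\tau$ on the observed optimal units is immediate.

On each side, the number of optimal units in $I$ is an integer that is at least $(1-\eta/3)m\ge(1-\eta)\tau_I$. So both cutoffs are bids of optimal units, and every unit that passes them is optimal. On the other hand, the number of units of one side in $I$ with depth at least $2\eta\tau$ is at most $(1-5\eta/3)m<(1-\eta)\tau_I$. So both cutoffs are bids of units with depth below $2\eta\tau$, and all optimal units of depth at least $2\eta\tau$ pass them.

\paragraph{Cut helpers.}
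By symmetry let $e$ be an advertiser. Condition on the arrivals up to the end of stage 1. These determine $\cE_0$. Suppose that it holds and that $e$ has not yet arrived. Let $R\le2\lambda\tau$ be the number of eligible observed users. Let $Y(x)$ be the number of eligible slots of advertisers other than $e$ that arrive after stage 1 and by time $x$. Let $x_1$ and $x_2$ be the first times, from the end of stage 1 onwards, at which $Y\ge R-g$ and $Y\ge R$, respectively.

If $e$ is cut, then she arrives in $[x_1,x_2]$. Her arrival time is independent of $Y$ and has density at most $2$. So she is cut with probability at most $2\,\bE[x_2-x_1]$.

There are at least $0.99\tau$ eligible slots. At most $0.2\tau$ of them arrived by the end of stage 1, and $Y(x_1)\le R$. So at the stopping time $x_1$, at least $\tau/2$ eligible slots of other advertisers are still to come. Given the history up to $x_1$, their advertisers arrive independently and uniformly in $(x_1,1]$. If $x_2-x_1>y$, then $x_1+y\le1$ and fewer than $g$ of these slots arrive in $(x_1,x_1+y]$, although at least $y\tau/2$ are expected. For $y\ge8\alpha$, Lemma~\ref{lem:concentration}, applied with a deviation of half the mean, bounds the probability of this by $2e^{-y/(96\alpha)}$. Hence $\bE[x_2-x_1]\le200\alpha$.

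\paragraph{The events $\cE_t$.}
For $t\ge1$ we define $\cE_t$ as the event that (a), (b) and (c) hold. Every count in these statements is a sum over the entities, in which the summand of an entity lies in $[0,g]$ and depends only on its own arrival time. So Lemma~\ref{lem:concentration} applies, also when one arrival time is fixed.

For (a), stage $t$ has $O(J_t)$ windows, each of length at least $\alpha J_t$. In a window $I$, both counts have means between $0.9995|I|\tau$ and $|I|\tau$. Taking $m=|I|\tau$ and $x=0.0005m$ shows that (a) fails with probability at most $O(J_t)e^{-\Omega(J_t)}$.

For (b), consider the $O(k_t)$ prefixes whose size is $\tau$ or a multiple of $\lfloor\tau/k_t\rfloor$. Take $m=9\ell_t\tau=9gk_t$ and $x=gk_t^{2/3}/4$. Except with probability $O(k_t)e^{-\Omega(k_t^{1/3})}$, the counts of all these prefixes are within $x$ of their means. Every prefix lies between two of them whose means differ by at most $9g\le x$. This gives (b).

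For (c), the reserve windows of all the stages have total length at most $\alpha\sum_s(2J_s+1)J_s=O(\alpha^{0.9})$. So the expected number of neglected units is at most
\[
2\Bigl(\lceil2\alpha^{0.1}\tau\rceil\cdot O(\alpha^{0.9})+\lceil2\alpha^{0.4}\tau\rceil\cdot5\alpha^{0.7}+\sum_{s\ge1}\ell_s\lceil gs^{20}\rceil\Bigr)\le C_0\,g,
\]
where $C_0$ does not depend on $K$. For $K\ge200C_0$ we may take $m=x=0.005gk_t$, so (c) fails with probability $e^{-\Omega(k_t)}$.

None of the constants in these three bounds depends on $K$. For sufficiently large $K$, their sum is therefore at most $k_t^{-2}$ whenever $k_t\ge K$. This completes the proof of Lemma~\ref{lem:events}.\qed

\end{document}
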